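\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mm}{\mathrm}
\newcommand{\ml}{\mathcal}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\ph}{\partial_{\mathrm{h}}}
\newcommand{\nh}{\nabla_{\mathrm{h}}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{On the Magnetic Inhibition of Thermal Convection\\
without Resistivity: a Proof by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of F.~Jiang and S.~Jiang that a strong
vertical magnetic field stabilizes the rest state of the Rayleigh--B\'enard
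problem for a viscous fluid without resistivity. The stability criterion, the
class of initial data and the decay rate are those of the original theorem.
The original proof couples three layers of energy estimates, because its
top-order estimate is closed by means of decay in time. We remove this coupling
by one integration by parts in time. The solution is then constructed by a
contraction, from one linear estimate and one product estimate. The decay
follows afterwards from the same two estimates.
\end{abstract}
\begin{keyword}
Rayleigh--B\'enard problem; Non-resistive magnetohydrodynamics; Magnetic
inhibition; Stability; Algebraic decay.
\end{keyword}
\end{frontmatter}

\section{Introduction}

A layer of fluid heated from below begins to convect when the temperature
difference across it becomes large. If the fluid conducts electricity, a
magnetic field crossing the layer opposes this motion. The linear theory of the
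effect goes back to Thompson \cite{Th} and Chandrasekhar \cite{Ch}. Galdi
\cite{Ga} proved a nonlinear stability theorem for positive resistivity.

This paper concerns zero resistivity. Let $\Omega:=\ml{T}\times(0,1)$, where
$\ml{T}$ is the flat torus with periods $2\pi L_1$ and $2\pi L_2$. In
dimensionless variables, the velocity $v$, the temperature perturbation
$\theta$, the magnetic field $M$ and the total pressure $\beta$ satisfy
\begin{equation}\label{euler}
\begin{cases}
v_t+v\cdot\nabla v-\Delta v+\nabla\beta=Q\,M\cdot\nabla M+R\theta e_3,\\
P(\theta_t+v\cdot\nabla\theta)-\Delta\theta=Rv_3,\\
M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\dv v=\dv M=0,\qquad (v,\theta)|_{\partial\Omega}=0 .
\end{cases}
\end{equation}
The positive constants $R^2$, $Q$ and $P$ are the Rayleigh, Chandrasekhar and
Prandtl numbers. The rest state is $(v,\theta,M)=(0,0,e_3)$.

Jiang and Jiang \cite[Theorem 2.1]{JJ} proved that the rest state is
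asymptotically stable under a variational criterion, which holds for any given
$R$ and $P$ when $Q$ is large. They used the multi-tier energy method of Guo and
Tice \cite{GT}, which had been adapted to non-resistive layers in
\cite{TW,JJRT,Wa}. Three energy inequalities of different orders are closed
together: the decay of the lowest energy is needed to bound the higher ones, and
conversely. Most of the nonlinear estimates are imported from \cite{JJRT}, and
the local existence theory is referred to the methods used for surface waves.
The earlier proofs known to us for a no-slip layer with a transversal field all
follow this scheme.

We show that the estimates close without any decay rate. Only one nonlinear term
appears to require decay, and it can be integrated by parts in time. This leads
to a proof by the contraction principle. It needs no coupled hierarchy of
energies, no nonlinear energy identities for time derivatives, and no separate
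local theory or continuation argument. Apart from textbook facts on Sobolev
spaces and the stationary Stokes problem, listed in Section~\ref{sec:pre},
everything is proved here. We do not treat the instability theorem of \cite{JJ}.

Several ingredients come from earlier work. The Lagrangian formulation and the
Lyapunov functional in Lemma~\ref{lem:hor} are those of \cite{JJ}. The unknown
$u+Q\eta$, and the use of an ordinary differential equation in time to recover
normal derivatives, appear in Tan and Wang \cite{TW}. The closest precedent for
our main step is due to Lin and Zhang \cite{LZ} and Zhang \cite{Zh}. For Cauchy
problems in Eulerian coordinates, they replaced an $L^1$-in-time bound on the
velocity gradient by integrations by parts in time. (For the whole space, a
different simplification by time weights is given in \cite{CHZ}.) Fixed point
arguments in parabolic Sobolev spaces and Lagrangian coordinates go back to
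Beale \cite{Be}. Finally, deducing decay from a chain of time-integrated
estimates is a familiar device; see for example \cite{DR}.

Section~\ref{sec:main} states the results and explains the idea.
Section~\ref{sec:proof} contains the proofs.

\section{Main results}\label{sec:main}

\subsection{Reformulation}

Let $\zeta=y+\eta$ be the flow of $v$. We start it from a volume-preserving map
$\zeta^0$ that fixes $\partial\Omega$ pointwise and satisfies
$M|_{t=0}\circ\zeta^0=\partial_3\zeta^0$. The field is frozen into the fluid, so
$M\circ\zeta=\partial_3\zeta$ at all times. Hence
$(u,\vartheta,q):=(v,\theta,\beta)\circ\zeta$ solves the \emph{transformed MB
(magnetic B\'enard) problem}
\begin{equation}\label{MB}
\begin{cases}
\eta_t=u,\qquad \dv_{\A}u=0,\\
u_t-\Delta_{\A}u+\nabla_{\A}q=Q\partial_3^2\eta+R\vartheta e_3,\\
P\vartheta_t-\Delta_{\A}\vartheta=Ru_3,\\
(\eta,u,\vartheta)|_{\partial\Omega}=0,\qquad
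(\eta,u,\vartheta)|_{t=0}=(\eta^0,u^0,\vartheta^0).
\end{cases}
\end{equation}
Here $\A=(\nabla\zeta)^{-\mm{T}}$, $\nabla_{\A}=\A\nabla$,
$\dv_{\A}u=\A_{ik}\partial_ku_i$ and $\Delta_{\A}=\dv_{\A}\nabla_{\A}$. In
\cite{JJ} the term $Ru_3$ is written as $Ru\cdot\nabla_{\A}\zeta_3$, which is
the same because $\nabla_{\A}\zeta_3=e_3$.

Since $\det\nabla\zeta=1$, the matrix $\A$ is the cofactor matrix of
$I+\nabla\eta$. We take this as the definition of $\A$ for every $\eta$. Then
\begin{equation}\label{piola}
\partial_k\A_{ik}=0,\qquad
\partial_t\det(I+\nabla\eta)=\dv_{\A}u=\dv(\A^{\mm{T}}u),\qquad
\Delta_{\A}=\dv(\A^{\mm{T}}\A\nabla\,\cdot\,).
\end{equation}
The quantities
\[
\tA:=\A-I,\qquad G:=\A^{\mm{T}}\A-I,\qquad d:=1+\dv\eta-\det(I+\nabla\eta)
\]
are polynomials in $\nabla\eta$ without constant term, and $d$ has no linear
term either. If $\eta|_{\partial\Omega}=0$, then $\int_\Omega d\,\mm{d}y=0$, as
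one sees by applying \eqref{piola} to the path $t\eta$.

\subsection{Simplified notations}

(1) Basic notations. We write $\|\cdot\|_k$ for the norm of $H^k:=H^k(\Omega)$,
and set $H^k_0:=H^k\cap H^1_0$ and $H^k_\sigma:=H^k_0\cap\{\dv w=0\}$. The
subscript $\mm{h}$ refers to the variables $y_1,y_2$, and
\[
\langle w,w'\rangle_k:=\sum_{|\alpha|\leqslant k}\int_\Omega
\ph^\alpha w\cdot\ph^\alpha w'\,\mm{d}y,\qquad |w|_k^2:=\langle w,w\rangle_k .
\]
The relation $a\lesssim b$ means $a\leqslant cb$, where $c$ depends only on
$\Omega$, $P$, $Q$ and $R$.

(2) Functionals for the stability estimate:
\begin{align*}
\mathsf{e}_n&:=\|\eta\|_{n+1}+\|(u,\vartheta)\|_n,\\
\ml{E}&:=\|\eta\|_7^2+\sum_{k=0}^3\|\partial_t^k(u,\vartheta)\|_{6-2k}^2
 +\sum_{k=0}^2\|\nabla\partial_t^kq\|_{4-2k}^2,\\
\ml{D}&:=\|(\eta,\partial_3\eta)\|_6^2
 +\sum_{k=0}^3\|\partial_t^k(u,\vartheta)\|_{7-2k}^2
 +\sum_{k=0}^2\|\nabla\partial_t^kq\|_{5-2k}^2,\\
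\ml{E}^{\mm{low}}&:=\|\eta\|_4^2+\|(u,\vartheta)\|_3^2
 +\|(u_t,\vartheta_t,\nabla q)\|_1^2 .
\end{align*}

(3) Functionals for the stability criterion of \cite{JJ}:
\begin{align*}
D_1(\varphi,\psi,\phi)&:=Q|\partial_3\varphi|_3^2+2|\nabla(\psi,\phi)|_2^2,\\
D_2(\varphi,\psi,\phi)&:=|\psi|_3^2
 +\frac{4R}{P}\langle\nabla\varphi_3,\nabla\phi\rangle_2
 +R\langle\varphi_3,\phi\rangle_3,\\
\Upsilon_1&:=\sup_{(\varphi,\phi)\in H^1_\sigma\times L^2}
 \frac{4R\langle\varphi_3,\phi\rangle_0}
 {Q\|\partial_3\varphi\|_0^2+P\|\phi\|_0^2+2R^2\|\varphi_3\|_0^2/P},\\
\Upsilon_2&:=\sup_{(\varphi,\psi,\phi)\in H^4_\sigma\times H^3_\sigma\times H^3_0}
 \frac{D_2(\varphi,\psi,\phi)}{D_1(\varphi,\psi,\phi)} .
\end{align*}

\subsection{Stability results}

We call the initial data \emph{compatible} if they satisfy the constraint
$\dv_{\A}u=0$ and if the values at $t=0$ of $\partial_t^k(u,\vartheta)$,
$k=1,2$, computed from the equations, vanish on $\partial\Omega$. These are the
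necessary compatibility conditions. The computation is recalled in
Section~\ref{sec:con}.

\begin{thm}\label{thm1}
Assume that $\Upsilon_1<1$ and $\Upsilon_2<1$. There is $\delta>0$ with the
following property. Let
$(\eta^0,u^0,\vartheta^0)\in H^7_0\times H^6_0\times H^6_0$ be compatible, with
\[
\det(I+\nabla\eta^0)=1,\qquad
\|\eta^0\|_7^2+\|(u^0,\vartheta^0)\|_6^2\leqslant\delta .
\]
Then \eqref{MB} has a unique global classical solution
$(\eta,u,\vartheta)\in C^0([0,\infty);H^7_0\times H^6_0\times H^6_0)$, with an
associated pressure $q$. It satisfies $\det(I+\nabla\eta)=1$ and
\begin{equation}\label{main}
\sup_{t\geqslant0}\big(\ml{E}(t)+(1+t)^3\ml{E}^{\mm{low}}(t)\big)
+\int_0^\infty\ml{D}(t)\,\mm{d}t
\lesssim\|\eta^0\|_7^2+\|(u^0,\vartheta^0)\|_6^2 .
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{JJ}. The quantity estimated there is
equivalent to
\[
\sup_{t\geqslant0}\big(\|\eta\|_7^2+\ml{E}^H+(1+t)^3\ml{E}^L\big)
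+\int_0^\infty\Big(\ml{D}^H+\frac{\|(\eta,u)\|_7^2}{(1+t)^{3/2}}\Big)\mm{d}t ,
\]
and the functionals of \cite{JJ} satisfy, term by term,
$\ml{E}^H\lesssim\ml{E}$, $\ml{D}^H\lesssim\ml{D}$ and
$\ml{E}^L\lesssim\ml{E}^{\mm{low}}$. Moreover
$\|(\eta,u)\|_7^2\leqslant\ml{E}+\ml{D}$. Estimate \eqref{main} is slightly
stronger, since it bounds $u$ in $L^2(0,\infty;H^7)$ without a weight.
\end{rem}

The idea of the proof is as follows. The linearized problem controls
$\|\eta\|_7$ uniformly in time, but only $\|(\eta,\partial_3\eta)\|_6$ in $L^2$
in time. When the viscous term is differentiated six times and tested against
$\ph^6\eta$, it produces
\[
\int_0^t\!\!\int_\Omega(\ph^6G)\nabla u:\nabla\ph^6\eta\,\mm{d}y\,\mm{d}\tau .
\]
The two outer factors are merely bounded in time. A direct estimate therefore
needs $\|\nabla u\|_{L^\infty}$ to be integrable in time, and this is where decay
enters the multi-tier method. However, $u=\eta_t$, so that
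\begin{equation}\label{key}
(\ph^\alpha G)\nabla u
=\partial_t\big((\ph^\alpha G)\nabla\eta\big)-(\ph^\alpha G_t)\nabla\eta .
\end{equation}
After an integration by parts in time, each space-time integral contains
$\nabla\eta$ and a derivative of $u$ of order at most seven. Both are square
integrable in time, provided that the linear theory controls $u$ in $L^2H^7$.
We obtain this control by taking the curl of the momentum equation.

Returning to Eulerian coordinates gives the following statement; compare
\cite[Theorem 2.2]{JJ}.

\begin{thm}\label{thm2}
Assume that $\Upsilon_1<1$ and $\Upsilon_2<1$. Let $\zeta^0=y+\eta^0$ with
$\eta^0\in H^7_0$ and $\det\nabla\zeta^0=1$. Let
$(v^0,\theta^0)\in H^6_\sigma\times H^6_0$ and
$M^0\circ\zeta^0=\partial_3\zeta^0$. Suppose that the values at $t=0$ of
$\partial_t^k(v,\theta)$, $k=1,2$, computed from \eqref{euler}, vanish on
$\partial\Omega$, and that
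$\ml{I}:=\|\eta^0\|_7^2+\|(v^0,\theta^0)\|_6^2$ is small enough. Then
\eqref{euler} has a unique global classical solution
$(v,\theta,M)\in C^0([0,\infty);H^6)$ with these data. With $N:=M-e_3$, it
satisfies for all $t\geqslant 0$
\begin{align*}
&\|N\|_6^2+\sum_{k=0}^3\|\partial_t^k(v,\theta)\|_{6-2k}^2
+\sum_{k=0}^2\|\nabla\partial_t^k\beta\|_{4-2k}^2\\
&\qquad+(1+t)^3\big(\|(v,\theta,N)\|_3^2+\|(v_t,\theta_t,\nabla\beta)\|_1^2\big)
\lesssim\ml{I}.
\end{align*}
\end{thm}

\section{Proof for stability of the transformed MB problem}\label{sec:proof}

We work on $I_T:=(0,T)$ with $1\leqslant T<\infty$, and write $L^pH^k$ for
$L^p(I_T;H^k)$. \emph{The constants in $\lesssim$ do not depend on $T$.} We
assume throughout that $\Upsilon_1<1$ and $\Upsilon_2<1$.

\subsection{Preliminaries and Stokes estimates}\label{sec:pre}

\emph{Sobolev inequalities.} We use Moser's inequality
$\|ab\|_k\lesssim\|a\|_k\|b\|_{L^\infty}+\|a\|_{L^\infty}\|b\|_k$ and the product
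rule $H^i\cdot H^j\subset H^k$ for $0\leqslant k\leqslant\min\{i,j\}$,
$i+j-k>3/2$.

On the horizontal Fourier mode $\xi$, the form $\langle\cdot,\cdot\rangle_k$ has
the weight $m_k:=\sum_{|\alpha|\leqslant k}\xi^{2\alpha}$, and
$m_{k+1}\leqslant(1+|\xi|^2)m_k$. Together with Poincar\'e's inequality in
$y_3$, this gives for $w|_{\partial\Omega}=0$
\begin{equation}\label{poin}
|w|_k\leqslant|\partial_3w|_k,\qquad |w|_{k+1}\leqslant|\nabla w|_k,\qquad
|\langle w,w'\rangle_{k+1}|\leqslant|\nabla w|_{k+1}|w'|_k .
\end{equation}
The interpolation inequality on $(0,1)$, applied to each mode, gives for any $w$
and any $\varepsilon>0$
\begin{equation}\label{aniso}
\|(w,\nh w)\|_{k-1}\leqslant\varepsilon\|\partial_3^kw\|_0+c_\varepsilon|w|_k,
\qquad\text{hence}\qquad \|w\|_k\lesssim\|\partial_3^kw\|_0+|w|_k .
\end{equation}

\emph{The stationary Stokes problem} (see \cite[Chapter I]{Te}). Let
$k\geqslant0$, $F\in H^k$, and let $b\in H^{k+1}$ have mean zero. The problem
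$-\Delta w+\nabla p=F$, $\dv w=b$, $w|_{\partial\Omega}=0$ has a unique solution
$(w,\nabla p)$, and
\begin{equation}\label{stokes}
\|w\|_{k+2}+\|\nabla p\|_k\lesssim\|F\|_k+\|b\|_{k+1}.
\end{equation}
The orthogonal projection $\mathbb{P}$ of $L^2$ onto the closure of $H^1_\sigma$
is bounded on each $H^k$, and $\mathbb{P}^\perp:=I-\mathbb{P}$ has range
$\nabla H^1$. The operator $S:=-\mathbb{P}\Delta$ is self-adjoint and positive
definite, with $D(S)=H^2_\sigma$ and $D(S^{1/2})=H^1_\sigma$.

Let $\ml{B}b$ denote the solution $w$ for $F=0$. Then
\begin{equation}\label{B}
\|\ml{B}b\|_{k+1}\lesssim\|b\|_k\quad(k\geqslant1),\qquad
\|\ml{B}\dv w\|_0\lesssim\|w\|_0\quad(w\in H^2_0).
\end{equation}
For the second bound, let $(\psi,p)$ solve the Stokes problem with data $(F,0)$.
Then $\langle\ml{B}\dv w,F\rangle_0=\langle w,\nabla p\rangle_0
\lesssim\|w\|_0\|F\|_0$.

\emph{Parabolic Sobolev spaces.} For integers $0\leqslant s\leqslant7$ put
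\[
K^s:=L^2(I_T;H^s)\cap H^{s/2}(I_T;L^2).
\]
We use the following facts from \cite[Chapters 1 and 4]{LM}. The norm bounds in
them are uniform in $T\geqslant1$, because extension in time by reflection is.
\begin{enumerate}
\item[(K1)] The $K^s$ form an interpolation scale. For $s\geqslant2$ the
embedding $K^s\subset K^{s-2}$ is compact, and
$\|w\|_{K^{s-2}}\leqslant\varepsilon\|w\|_{K^s}+c_\varepsilon\|w\|_{K^0}$.
\item[(K2)] The maps $\nabla:K^s\to K^{s-1}$ and $\partial_t:K^s\to K^{s-2}$ are
bounded. For $s\geqslant2$ we have $K^s\subset C^0(\overline{I_T};H^{s-1})$ and
$\|w\|_{K^s}\lesssim\|w\|_{L^2H^s}+\|w_t\|_{H^{s/2-1}(I_T;L^2)}$.
\item[(K3)] For $s=5,6$, the map $w\mapsto(w(0),w_t(0))$ from $K^s$ to
$H^{s-1}\times H^{s-3}$ has a bounded right inverse.
\end{enumerate}

The next lemma is also classical. We include a proof for completeness.

\begin{lem}\label{lem:par}
Let $0\leqslant r\leqslant5$, $F\in K^r$ and $w^0\in H^{r+1}$. Put
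$w^{k+1}:=\mathbb{P}(\Delta w^k+\partial_t^kF(0))$ for $2k+2\leqslant r$. The
problem
\[
w_t-\Delta w+\nabla p=F,\qquad\dv w=0,\qquad w|_{\partial\Omega}=0,\qquad
w(0)=w^0
\]
has a solution $w\in K^{r+2}$ if and only if $w^k\in H^1_\sigma$ for
$2k\leqslant r$. The solution is unique, $\partial_t^kw(0)=w^k$, and
\[
\|w\|_{K^{r+2}}+\|\nabla p\|_{K^r}\lesssim\|w^0\|_{r+1}+\|F\|_{K^r}.
\]
The same holds for the Dirichlet heat equation, with $I$ and $H^1_0$ in place of
$\mathbb{P}$ and $H^1_\sigma$.
\end{lem}

\begin{proof}
Necessity follows from (K2), and uniqueness from the energy identity. By
\eqref{stokes} and (K2), it suffices to find a solution and bound $w_t$ in
$K^r$.

Let $r=0$ or $1$. Extend $F$ to $t\in\mathbb{R}$, and define $w'$ through its
Fourier transform in time, $\widehat{w'}=(i\tau+S)^{-1}\mathbb{P}\hat F$. Since
$(1+|\tau|)\|\widehat{w'}\|_0+\|\widehat{w'}\|_2\lesssim\|\hat F\|_0$, we have
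$w'_t\in K^r$, and so $w'\in K^{r+2}$. Hence
$b:=w^0-w'(0)\in H^{r+1}_\sigma=D(S^{(r+1)/2})$. The solution is
$w=w'+e^{-tS}b$. Indeed, $Se^{-|t|S}b$ has Fourier transform
$2S^2(S^2+\tau^2)^{-1}b$, and
\[
\int_{\mathbb{R}}\frac{(\lambda+|\tau|)^r\lambda^4}{(\lambda^2+\tau^2)^2}
\,\mm{d}\tau=c\lambda^{r+1}\qquad(\lambda>0).
\]
The spectral theorem now gives $\|Se^{-tS}b\|_{K^r}\lesssim\|b\|_{r+1}$.

For $r\geqslant2$, apply the case $r-2$ to the data $(F_t,w^1)$ to obtain $w_t$,
and integrate in time from $w^0$. The proof for the heat equation is the same.
\end{proof}

\subsection{Horizontal spatial estimates}

Let $3\leqslant n\leqslant6$. Let $X_n$ be the Banach space of triples
$U=(\eta,\vartheta,q)$ such that $(\eta,\vartheta)|_{\partial\Omega}=0$,
$\int_\Omega q\,\mm{d}y=0$ and, with $u:=\eta_t$,
\[
\|U\|_{X_n}:=\|\eta\|_{L^\infty H^{n+1}}+\|\partial_3\eta\|_{L^2H^n}
+\|(u,\vartheta)\|_{K^{n+1}}+\|\nabla q\|_{K^{n-1}}<\infty .
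\]
Poincar\'e's inequality gives $\|\eta\|_n\lesssim\|\partial_3\eta\|_n$, so by
(K2)
\begin{equation}\label{emb}
\sup_{I_T}\mathsf{e}_n+\|\mathsf{e}_{n-1}\|_{L^2(I_T)}\lesssim\|U\|_{X_n}.
\end{equation}
We study the linear problem
\begin{equation}\label{lin}
\begin{cases}
u_t-\Delta u+\nabla q-Q\partial_3^2\eta-R\vartheta e_3=f,\\
P\vartheta_t-\Delta\vartheta-Ru_3=g,\\
\dv\eta=\dv z .
\end{cases}
\end{equation}
By \eqref{piola}, for volume-preserving initial data the equations in \eqref{MB}
are equivalent to \eqref{lin} with
\begin{equation}\label{N}
(f,g,z)=\ml{N}(U):=\big(\dv(G\nabla u-q\tA),\ \dv(G\nabla\vartheta),\
\ml{B}d\big).
\end{equation}
Here the $i$-th component of $f$ is
$\partial_k(G_{kj}\partial_ju_i-q\tA_{ik})$.

The force $f$ will be tested against derivatives of $\eta$, and we measure it
accordingly. For $\varphi\in H^1(I_T;H^1_0)$ and $F\in L^2H^{-1}$ put
\begin{align*}
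\|\varphi\|_*&:=\|\nabla\varphi\|_{L^\infty L^2}
+\|(\partial_3\varphi,\nabla\varphi_t)\|_{L^2L^2},\\
[F]&:=\sup\Big\{\Big|\int_0^t\langle F,\varphi\rangle_0\,\mm{d}\tau\Big|\ :\
t\in I_T,\ \|\varphi\|_*\leqslant1\Big\}.
\end{align*}
Integration by parts, in space and in time, and Poincar\'e's inequality give
\begin{equation}\label{rules}
\begin{gathered}
{[\dv b]}\lesssim\|b\|_{L^1L^2},\qquad
[b]+[\partial_3b]\lesssim\|b\|_{L^2L^2},\\
{[b_t]}+[\dv b_t]\lesssim\|b\|_{L^2L^2}+\|b\|_{L^\infty L^2}.
\end{gathered}
\end{equation}
Let $Y_n$ be the space of $\ml{F}=(f,g,z)$ such that $z|_{\partial\Omega}=0$ and
\[
\|\ml{F}\|_{Y_n}:=\|(f,g)\|_{K^{n-1}}+\sum_{|\alpha|\leqslant n}[\ph^\alpha f]
+\|z\|_{L^2H^{n+1}}+\|z_t\|_{K^{n+1}}<\infty .
\]
By \eqref{rules}, with a constant that does depend on $T$,
\begin{equation}\label{cT}
\|(f,g,0)\|_{Y_n}\leqslant c_T\|(f,g)\|_{K^{n-1}}.
\end{equation}

The stability criterion is used only in the following lemma.

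\begin{lem}\label{lem:hor}
If $U\in X_n$ solves \eqref{lin} with $\ml{F}=(f,g,0)\in Y_n$, then
\[
\ml{H}:=\sum_{|\alpha|\leqslant n}\big(\|\ph^\alpha\eta\|_*
+\|\nabla\ph^\alpha\vartheta\|_{L^2L^2}\big)
\lesssim\mathsf{e}_n(0)+\|\ml{F}\|_{Y_n}.
\]
\end{lem}

\begin{proof}
Test the first equation with $\eta$ in $\langle\cdot,\cdot\rangle_3$ and with
$2u$ in $\langle\cdot,\cdot\rangle_2$. Test the second with
$\sigma:=2\vartheta-4R\eta_3/P$ in $\langle\cdot,\cdot\rangle_2$. The pressure
drops out, and we obtain
\begin{align*}
&\ddt\Big(\frac12|\nabla\eta|_3^2+\langle\eta,u\rangle_3\Big)
+Q|\partial_3\eta|_3^2
=|u|_3^2+R\langle\eta_3,\vartheta\rangle_3+\langle f,\eta\rangle_3,\\
&\ddt\big(|u|_2^2+Q|\partial_3\eta|_2^2\big)+2|\nabla u|_2^2
=2R\langle u_3,\vartheta\rangle_2+2\langle f,u\rangle_2,\\
&\ddt\Big(P|\vartheta|_2^2+\frac{2R^2}{P}|\eta_3|_2^2
-4R\langle\eta_3,\vartheta\rangle_2\Big)+2|\nabla\vartheta|_2^2\\
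&\qquad\qquad=\frac{4R}{P}\langle\nabla\eta_3,\nabla\vartheta\rangle_2
-2R\langle u_3,\vartheta\rangle_2+\langle g,\sigma\rangle_2 .
\end{align*}
Their sum is
\begin{equation}\label{lyap}
\ddt\ml{L}+(D_1-D_2)(\eta,u,\vartheta)
=\langle f,\eta\rangle_3+2\langle f,u\rangle_2+\langle g,\sigma\rangle_2,
\end{equation}
where
\begin{align*}
\ml{L}:={}&\frac12|\nabla\eta|_3^2+\langle\eta,u\rangle_3+|u|_2^2\\
&+\Big\{Q|\partial_3\eta|_2^2+P|\vartheta|_2^2+\frac{2R^2}{P}|\eta_3|_2^2
-4R\langle\eta_3,\vartheta\rangle_2\Big\}.
\end{align*}
The expression in braces is nonnegative because $\Upsilon_1<1$. By \eqref{poin},
$|\langle\eta,u\rangle_3|\leqslant\frac14|\nabla\eta|_3^2+|u|_2^2$. Hence
$\ml{L}\geqslant\frac14|\nabla\eta|_3^2$. Also
$D_1-D_2\geqslant(1-\Upsilon_2)D_1$.

Apply \eqref{lyap} to $\ph^\gamma U$ for $|\gamma|\leqslant n-3$, and integrate
in time. The terms that pair $f$ with $\eta$ are bounded by the definition of
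$[\,\cdot\,]$, and the others by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{h1}
\sup_{I_T}|\nabla\eta|_n^2
+\int_0^T\big(|\partial_3\eta|_n^2+|\nabla(u,\vartheta)|_{n-1}^2\big)\mm{d}t
\lesssim\mathsf{e}_n(0)^2+\|\ml{F}\|_{Y_n}\ml{H}.
\end{equation}
Next, the ordinary energy identity is
\begin{align*}
&\frac12\ddt\big(|u|_n^2+Q|\partial_3\eta|_n^2+P|\vartheta|_n^2\big)
+|\nabla(u,\vartheta)|_n^2\\
&\qquad=2R\langle u_3,\vartheta\rangle_n+\langle f,u\rangle_n
+\langle g,\vartheta\rangle_n .
\end{align*}
By \eqref{poin}, its right side is
$\lesssim|\nabla(u,\vartheta)|_{n-1}^2+|(f,g)|_{n-1}|\nabla(u,\vartheta)|_n$.
Together with \eqref{h1}, this gives
$\ml{H}^2\lesssim\mathsf{e}_n(0)^2+\|\ml{F}\|_{Y_n}\ml{H}$, which proves the
lemma. All the identities are legitimate in $X_n$, since for
$|\alpha|\leqslant n$ we have
$\ph^\alpha(u,\vartheta)\in L^2H^1_0\cap H^1(I_T;H^{-1})$ and
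$\ph^\alpha q\in L^2L^2$.
\end{proof}

\begin{rem}
The hypothesis on $\Upsilon_1$ can be dropped from both theorems. The expression
in braces equals
$\frac P4|\sigma|_2^2+Q|\partial_3\eta|_2^2-\frac{2R^2}{P}|\eta_3|_2^2$. The
inequality $D_2\leqslant D_1$ at $(\varphi,0,2R\varphi_3/P)$ reads
$\frac{2R^2}{P}|\varphi_3|_3^2\leqslant Q|\partial_3\varphi|_3^2$. Choosing
$\hat\varphi=(m_2/m_3)^{1/2}\hat\eta$ shows that the expression is nonnegative.
\end{rem}

\subsection{Estimate and solvability of the linear problem}

\begin{pro}\label{pro:lin}
Let $3\leqslant n\leqslant6$. If $U\in X_n$ solves \eqref{lin} with
$\ml{F}\in Y_n$, then
\[
\|U\|_{X_n}\lesssim\Lambda:=\mathsf{e}_n(0)+\|\ml{F}\|_{Y_n}.
\]
\end{pro}

\begin{proof}
(1) \emph{Reduction to $z=0$.} Replacing $\eta$ by $\eta-z$ changes the data to
\begin{equation}\label{red}
(f-z_{tt}+\Delta z_t+Q\partial_3^2z,\ \ g+R\partial_tz_3,\ \ 0).
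\end{equation}
Both $\|z\|_{n+1}$ and $\|z_t\|_n$ are bounded in $L^2(I_T)\cap L^\infty(I_T)$
by $c\|\ml{F}\|_{Y_n}$. So (K2) and \eqref{rules}, with $b=\ph^\alpha z_t$,
$\nabla\ph^\alpha z$ and $\partial_3\ph^\alpha z$, show that \eqref{red} has norm
$\lesssim\|\ml{F}\|_{Y_n}$. Since also
$\|(z,0,0)\|_{X_n}\lesssim\|\ml{F}\|_{Y_n}$, we may assume that $z=0$. Then
$\ml{H}\lesssim\Lambda$ by Lemma~\ref{lem:hor}. We shall bound $\|U\|_{X_n}$ by
\[
\Lambda':=\Lambda+\|(u,\vartheta)\|_{K^{n-1}}+\|\nh u\|_{L^2H^n}.
\]

(2) \emph{Time derivatives.} The field $u_t$ solves the Stokes system with force
$f_t+Q\partial_3^2u+R\vartheta_te_3$. Its initial value
$\mathbb{P}(\Delta u+Q\partial_3^2\eta+R\vartheta e_3+f)|_{t=0}$ has $H^{n-2}$
norm $\lesssim\Lambda$. Apply Lemma~\ref{lem:par} to $u_t$ with $r=n-3$, and to
$\vartheta$ with $r=n-1$. This gives
\begin{equation}\label{time}
\|u_t\|_{K^{n-1}}+\|\vartheta\|_{K^{n+1}}\lesssim\Lambda'.
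\end{equation}

(3) \emph{Normal derivatives.} The field $W:=\partial_3(u+Q\eta)$ satisfies
\[
\partial_3W=\nabla q+u_t-\Delta_{\mm{h}}u-R\vartheta e_3-f,\qquad \dv W=0 .
\]
For any vector field $w$, the components of $\partial_3w$ are linear
combinations of $\curl w$, $\dv w$ and $\nh w$. Taking $w=\partial_3W$
eliminates the pressure:
\[
\|\partial_3^2W\|_{n-2}\lesssim\|(u_t,\vartheta,f)\|_{n-1}+\|\nh u\|_n
+\|\nh W\|_{n-1}.
\]
By \eqref{aniso} the last term can be absorbed, and we get
\[
\|W\|_n\lesssim\|(u_t,\vartheta,f)\|_{n-1}+\|\nh u\|_n+|W|_n .
\]
The norm of $|W|_n$ in $L^2(I_T)$ is $\lesssim\ml{H}$. So
$\|W\|_{L^2H^n}\lesssim\Lambda'$ by \eqref{time}. Now integrate in time the
identity
\[
\|W\|_n^2=\|\partial_3u\|_n^2+Q^2\|\partial_3\eta\|_n^2
+Q\ddt\|\partial_3\eta\|_n^2 .
\]
By \eqref{aniso} and \eqref{poin},
$\|w\|_{n+1}\lesssim\|\partial_3w\|_n+|\nabla w|_n$ for $w=\eta$ and $w=u$.
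Therefore
\[
\|\eta\|_{L^\infty H^{n+1}}+\|\partial_3\eta\|_{L^2H^n}+\|u\|_{L^2H^{n+1}}
\lesssim\Lambda'.
\]

(4) \emph{Conclusion.} The last bound, \eqref{time} and (K2) control $u$ in
$K^{n+1}$ and $\partial_3^2\eta$ in $K^{n-1}$. The equation then controls
$\nabla q$ in $K^{n-1}$. Thus $\|U\|_{X_n}\lesssim\Lambda'$. Finally, (K1) and
\eqref{aniso} give
$\Lambda'\leqslant\Lambda+\varepsilon\|U\|_{X_n}+c_\varepsilon\ml{H}$, and we
choose $\varepsilon$ small.
\end{proof}

Let $\mathring X\subset X_6$ and $\mathring Y\subset Y_6$ be the closed subspaces
defined by the following conditions at $t=0$:
\begin{align*}
\mathring X:&\quad\partial_t^k\eta=0\ (k\leqslant3),\quad
\partial_t^k\vartheta=0\ (k\leqslant2),\quad
\nabla\partial_t^kq=0\ (k\leqslant1);\\
\mathring Y:&\quad\partial_t^kz=0\ (k\leqslant3),\quad
\partial_t^k(f,g)=0\ (k\leqslant1).
\end{align*}

\begin{pro}\label{pro:ex}
For each $\ml{F}\in\mathring Y$, problem \eqref{lin} has a unique solution in
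$\mathring X$.
\end{pro}

\begin{proof}
Uniqueness follows from Proposition~\ref{pro:lin}. By \eqref{red} we may assume
that $z=0$. Horizontal Fourier truncations of $(f,g)$ converge in $K^5$. So by
\eqref{cT} and Proposition~\ref{pro:lin}, it suffices to solve the problem among
functions with horizontal frequencies in a fixed bounded set. On such functions
$\Delta_{\mm{h}}$ is a bounded operator.

Put $\omega:=u+Q\eta$, so that
$\eta=\int_0^te^{-Q(t-\tau)}\omega\,\mm{d}\tau$. The problem becomes
\begin{gather*}
\omega_t-\Delta\omega+\nabla q=f+Q(u-\Delta_{\mm{h}}\eta)+R\vartheta e_3,
\qquad\dv\omega=0,\\
P\vartheta_t-\Delta\vartheta=g+Ru_3 .
\end{gather*}
We seek $(\omega,\vartheta)\in K^7$ with $\dv\omega=0$, vanishing on
$\partial\Omega$, and vanishing at $t=0$ together with two time derivatives. The
terms added to $f$ and $g$ are bounded linear functions of $(\omega,\vartheta)$
with values in $K^7$, hence compact with values in $K^5$. They vanish at $t=0$
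together with their first time derivatives. Inverting the left sides by
Lemma~\ref{lem:par} therefore gives an equation of the form ``identity plus
compact''. Its kernel is trivial by Proposition~\ref{pro:lin}, so the Fredholm
alternative provides a solution. The conditions on $q$ at $t=0$ follow from the
equation.
\end{proof}

\subsection{Nonlinear estimates}

\begin{pro}\label{pro:non}
If $\mu:=\|U\|_{X_6}\leqslant1$, then
\begin{equation}\label{non}
\|\ml{N}(U)\|_{Y_n}\lesssim\mu\|U\|_{X_n}\qquad(3\leqslant n\leqslant6).
\end{equation}
If $\|U\|_{X_6},\|U'\|_{X_6}\leqslant\rho\leqslant1/3$, then
\begin{equation}\label{lip}
\|\ml{N}(U)-\ml{N}(U')\|_{Y_6}\lesssim\rho\|U-U'\|_{X_6}.
\end{equation}
\end{pro}

\begin{proof}
(1) \emph{Products.} For $0\leqslant s\leqslant6$ we have
\begin{equation}\label{mult}
\|aw\|_{K^s}\lesssim\big(\|a\|_{L^\infty H^6}+\|a_t\|_{K^4}\big)\|w\|_{K^s}.
\end{equation}
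This is clear for $s=0$. For $s=6$, the bound in $L^2H^6$ holds because $H^6$ is
an algebra. The bound for $\partial_t^3(aw)$ in $L^2L^2$ follows from Leibniz'
rule, since $a,a_t,w,w_t\in L^\infty L^\infty$ and
$a_{tt},a_{ttt},w_{tt},w_{ttt}\in L^2L^2$. Interpolation gives the other values
of $s$.

For $a=\nabla\eta$ and $a=u$, the bracket in \eqref{mult} is $\lesssim\mu$. Since
$\tA$ and $G$ are polynomials in $\nabla\eta$ without constant term, it follows
that for $a\in\{\tA,G\}$ and $0\leqslant s\leqslant6$
\begin{equation}\label{coef}
\begin{gathered}
\|aw\|_{K^s}\lesssim\mu\|w\|_{K^s},\qquad
\|a_t\|_{K^s}\lesssim\|u\|_{K^{s+1}},\\
\|a\|_{L^\infty H^6}+\|a\|_{L^2H^5}\lesssim\mu .
\end{gathered}
\end{equation}
Write $\ml{N}(U)=(f,g,z)$. Since $\dv(q\tA)=\tA\nabla q$, we obtain at once
$\|(f,g)\|_{K^{n-1}}\lesssim\mu\|U\|_{X_n}$.

(2) \emph{The term $z=\ml{B}d$.} Moser's inequality gives
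$\|d\|_n\lesssim\|\eta\|_7\|\eta\|_3$. By \eqref{piola},
$d_t=-\tA_{ik}\partial_ku_i=-\dv(\tA^{\mm{T}}u)$. Using both bounds in
\eqref{B}, and then \eqref{mult} and \eqref{coef}, we find
\begin{align*}
\|z\|_{L^2H^{n+1}}+\|z_t\|_{K^{n+1}}
&\lesssim\|(d,d_t)\|_{L^2H^n}
+\|\tA^{\mm{T}}u_t+\tA_t^{\mm{T}}u\|_{K^{n-1}}\\
&\lesssim\mu\|U\|_{X_n}.
\end{align*}

(3) \emph{The term $[\ph^\alpha f]$, $|\alpha|\leqslant n$.} By Leibniz' rule,
\[
\ph^\alpha(G\nabla u-q\tA)=(\ph^\alpha G)\nabla u-q\,\ph^\alpha\tA+r,
\]
where in each term of $r$ at most five derivatives fall on $G$ or $\tA$. Hence,
by the product rule,
\[
[\dv r]\lesssim\|r\|_{L^1L^2}
\lesssim\|(G,\tA)\|_{L^2H^5}\|(\nabla u,q)\|_{L^2H^n}\lesssim\mu\|U\|_{X_n}.
\]
By \eqref{piola}, $\dv(q\,\ph^\alpha\tA)=(\ph^\alpha\tA)\nabla q$. So
\[
[\dv(q\,\ph^\alpha\tA)]\lesssim\|\tA\|_{L^\infty H^6}\|\nabla q\|_{L^2H^2}
\lesssim\mu\|U\|_{X_n}.
\]
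For the remaining term we use the identity \eqref{key}. By \eqref{rules} and
\eqref{coef},
\begin{align*}
\big[\dv\big((\ph^\alpha G)\nabla u\big)\big]
&\lesssim\|G\|_{L^\infty H^6}\big(\|\eta\|_{L^2H^3}+\|\eta\|_{L^\infty H^3}\big)
+\|G_t\|_{L^2H^6}\|\eta\|_{L^2H^3}\\
&\lesssim\mu\|U\|_{X_n}.
\end{align*}
This proves \eqref{non}.

(4) \emph{Differences.} Let $U\neq U'$, and put $V:=\rho(U'-U)/\|U'-U\|_{X_6}$.
The map $s\mapsto\ml{N}(U+sV)$ is a $Y_6$-valued polynomial of degree at most
five. By \eqref{non} it is bounded by $c\rho^2$ on $[0,2]$. By Lagrange's
interpolation formula, so is its derivative, with a larger $c$. Integrating from
$0$ to $s=\|U'-U\|_{X_6}/\rho\leqslant2$ gives \eqref{lip}.
\end{proof}

\subsection{Construction of the solution}\label{sec:con}

\emph{Time derivatives in terms of the data.} For a solution of \eqref{MB}, the
field $\A^{\mm{T}}u$ is solenoidal and vanishes on $\partial\Omega$. Hence
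$\mathbb{P}^\perp(\A^{\mm{T}}u)_t=0$. With
$F:=\Delta_{\A}u+Q\partial_3^2\eta+R\vartheta e_3$, this gives
\begin{equation}\label{jets}
\begin{gathered}
\nabla q+\mathbb{P}^\perp(G\nabla q)
=\mathbb{P}^\perp(\A^{\mm{T}}F+\A_t^{\mm{T}}u),\\
\eta_t=u,\qquad u_t=F-\A\nabla q,\qquad
P\vartheta_t=\Delta_{\A}\vartheta+Ru_3 .
\end{gathered}
\end{equation}
Let $\mathsf{e}_6$ be small. Then $I+\mathbb{P}^\perp G$ is invertible on
$\mathbb{P}^\perp H^j$ for $0\leqslant j\leqslant4$, by a Neumann series. For
$k=0,1,2$ in turn, the $k$-th time derivative of \eqref{jets} therefore
determines first $\nabla\partial_t^kq$ and then $\partial_t^{k+1}(u,\vartheta)$,
both in $H^{4-2k}$. The products that occur are covered by
\begin{equation}\label{prod}
H^{6-2j}\cdot H^{m+2j}\subset H^m\qquad(0\leqslant m\leqslant6-2j).
\end{equation}
These derivatives are thus continuous functions of
$(\eta,u,\vartheta)\in H^7\times H^6\times H^6$, and
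\begin{equation}\label{Ee}
\ml{E}\lesssim\mathsf{e}_6^2 .
\end{equation}
In particular, a small solution in $X_6$ is classical and satisfies \eqref{Ee}
at all times.

Applied to the initial data, this procedure defines the values
$u^k,\vartheta^k,q^k$ of the $k$-th time derivatives at $t=0$, where $q^k$ has
mean zero. Compatibility means that $\dv_{\A}u=0$ at $t=0$ and that
$u^k,\vartheta^k\in H^1_0$ for $k=1,2$.

\emph{A function with these initial values.} By (K3), choose $F^*\in K^5$ with
$\partial_t^kF^*(0)=u^{k+1}-\Delta u^k$ for $k=0,1$. Solve the Dirichlet heat
equation on $I_1$ with force $F^*$ and initial value $u^0$. By
Lemma~\ref{lem:par}, the solution $u^*$ lies in $K^7$ and has
$\partial_t^ku^*(0)=u^k$ for $k\leqslant2$. Define $\vartheta^*$ in the same way.
By (K3), choose $q^*\in K^6$ of mean zero with $\partial_t^kq^*(0)=q^k$ for
$k\leqslant1$. Let $\chi(t)$ be smooth, equal to $1$ near $0$, and equal to $0$
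for $t\geqslant1/2$. Then
\[
U^*:=\chi(t)\Big(\eta^0+\int_0^tu^*\,\mm{d}\tau,\ \vartheta^*,\ q^*\Big)
\qquad\text{satisfies}\qquad\|U^*\|_{X_6}\lesssim\mathsf{e}_6(0).
\]

\emph{The contraction.} Put $\rho:=C\mathsf{e}_6(0)$ and
\[
\mathfrak{X}:=\{U\in U^*+\mathring X:\ \|U\|_{X_6}\leqslant\rho\}.
\]
We first fix $C$ large and then $\delta$ small, both independently of $T$. The
set $\mathfrak{X}$ is then closed and nonempty.

Let $U\in\mathfrak{X}$. We claim that \eqref{lin} with $\ml{F}=\ml{N}(U)$ has a
unique solution $\Gamma U\in U^*+\mathring X$. The difference $\Gamma U-U$ must
solve \eqref{lin} with the data
\[
\big(F-\A\nabla q-u_t,\ \ \Delta_{\A}\vartheta+Ru_3-P\vartheta_t,\ \
\ml{B}(d-\dv\eta)\big).
\]
These belong to $Y_6$ by Proposition~\ref{pro:non}, \eqref{B} and \eqref{cT}.
Since $U$ has the initial values computed above, \eqref{jets} and its first time
derivative hold at $t=0$. So the first two entries vanish at $t=0$ with their
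first time derivatives, and so does $\mathbb{P}^\perp(\A^{\mm{T}}u)_t$. By
\eqref{piola} and the hypotheses on the initial data,
$d-\dv\eta=1-\det(I+\nabla\eta)$ then vanishes at $t=0$ with three time
derivatives. The data therefore lie in $\mathring Y$, and
Proposition~\ref{pro:ex} proves the claim.

By Propositions~\ref{pro:lin} and \ref{pro:non}, for $U,U'\in\mathfrak{X}$,
\[
\|\Gamma U\|_{X_6}\lesssim\mathsf{e}_6(0)+\rho^2,\qquad
\|\Gamma U-\Gamma U'\|_{X_6}\lesssim\rho\|U-U'\|_{X_6}.
\]
So $\Gamma$ is a contraction of $\mathfrak{X}$. Its fixed point has
$\dv\eta=d$, that is, $\det(I+\nabla\eta)=1$. It solves \eqref{MB} on $I_T$, and
\begin{equation}\label{top}
\|U\|_{X_6}\lesssim\mathsf{e}_6(0).
\end{equation}

\emph{Uniqueness.} Suppose that another classical solution, continuous with
values in $H^7\times H^6\times H^6$, agrees with this one up to a time
$t_0\geqslant 0$. For $t$ near $t_0$, both have $\nabla\eta$ small in $L^\infty$.
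Extended by zero, $\eta$ has Lipschitz constant less than $1$. So $\zeta$ is a
bijection of $\ml{T}\times\mathbb{R}$ that fixes the complement of $\Omega$, and
it restricts to a diffeomorphism of $\overline\Omega$. We thus obtain two
classical solutions of \eqref{euler}, with $M\circ\zeta=\partial_3\zeta$.

Let $(\bar v,\bar\theta,\bar M)$ be their difference. In its $L^2$ energy
identity, the transport terms vanish and
$\int_\Omega(M\cdot\nabla\bar M\cdot\bar v+M\cdot\nabla\bar v\cdot\bar M)
\,\mm{d}x=0$. Therefore
\[
\ddt\big(\|\bar v\|_0^2+P\|\bar\theta\|_0^2+Q\|\bar M\|_0^2\big)
\leqslant C'\|(\bar v,\bar\theta,\bar M)\|_0^2,
\]
where $C'$ depends on the Lipschitz norms of the two solutions. By Gronwall's
lemma they coincide near $t_0$, and then so do their flows. This proves
uniqueness. In particular, the solutions constructed for different $T$ agree,
and they define a global solution.

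\subsection{Stability estimate}

\begin{proof}[Proof of Theorem~\ref{thm1}]
It remains to prove \eqref{main}. Since \eqref{top} is uniform in $T$, it follows
from \eqref{emb}, \eqref{Ee} and (K2) that
\[
\sup_{t\geqslant 0}\ml{E}+\int_0^\infty\ml{D}\,\mm{d}t
\lesssim\mathsf{e}_6(0)^2 .
\]
Let $s\geqslant0$ and $3\leqslant n\leqslant6$. Apply
Propositions~\ref{pro:lin} and \ref{pro:non} on the interval $(s,s+T)$, where
$\mu\lesssim\sqrt\delta$ by \eqref{top}. For small $\delta$ the nonlinear term is
absorbed, and we get
\begin{equation}\label{shift}
\|U\|_{X_n(s,s+T)}\lesssim\mathsf{e}_n(s).
\end{equation}
Letting $T\to\infty$ and using \eqref{emb},
\[
\sup_{t\geqslant s}\mathsf{e}_n(t)^2
+\int_s^\infty\mathsf{e}_{n-1}(t)^2\,\mm{d}t\lesssim\mathsf{e}_n(s)^2 .
\]
For $n=4,5,6$, we use the bound on the supremum at level $n-1$ and the bound on
the integral at level $n$. This gives
\[
t\,\mathsf{e}_{n-1}(t)^2\lesssim\int_{t/2}^t\mathsf{e}_{n-1}(s)^2\,\mm{d}s
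\lesssim\mathsf{e}_n(t/2)^2 .
\]
Hence $t^3\mathsf{e}_3(t)^2\lesssim\mathsf{e}_6(t/8)^2\lesssim\mathsf{e}_6(0)^2$,
and so $(1+t)^3\mathsf{e}_3(t)^2\lesssim\mathsf{e}_6(0)^2$. Finally, (K2) and
\eqref{shift} give
$\ml{E}^{\mm{low}}(t)\lesssim\|U\|_{X_3(t,t+1)}^2\lesssim\mathsf{e}_3(t)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
When $\eta\in H^7_0$ is small, composition with the diffeomorphism $\zeta$ or its
inverse is uniformly bounded on $H^k$ for $k\leqslant7$, and is strongly
continuous in $\eta$. Moreover,
\[
(\nabla w)\circ\zeta=\nabla_{\A}(w\circ\zeta),\qquad
w_t\circ\zeta=(\partial_t-u\cdot\nabla_{\A})(w\circ\zeta),\qquad
N\circ\zeta=\partial_3\eta .
\]
Since $u^0$ and $u^1$ vanish on $\partial\Omega$ under either set of
compatibility conditions, the two sets are equivalent. Apply Theorem~\ref{thm1}
to $(\eta^0,v^0\circ\zeta^0,\theta^0\circ\zeta^0)$. The displayed formulas and
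\eqref{prod} turn \eqref{main} into the stated estimate. Uniqueness follows from
the $L^2$ estimate for differences in Section~\ref{sec:con}.
\end{proof}

\end{document}
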